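\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\Large DIOPHANTINE APPROXIMATION TO CLOSED SUBSCHEMES IN GENERAL POSITION%
\footnotetext{2020 Mathematics Subject Classification 11J87, 11J97, 13A30, 13B22, 32H30}

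\bigskip
\normalsize\textsc{Abstract}
\end{center}

{\footnotesize
The Ru--Vojta inequality
$\sum_i\beta(L,Y_i)m_S(Y_i,x)\leq(1+\eps)h_L(x)+O(1)$ is known for closed
subschemes that are locally built from a regular sequence. We determine
whether general position, a condition on dimensions alone, is enough. It is
enough for Cartier divisors and local complete intersections on every
projective variety, and it is not enough for subvarieties of $\PP^4$. More
generally, the inequality holds whenever the analytic spreads of the $Y_i$ add
up, at each point, to at most the dimension of the local ring. For arbitrary
subvarieties in general position on a nonsingular variety, it holds with
distances in place of Weil functions. We also prove the analogues for entire
curves.\par}

\section{Introduction}

Let $k$ be a number field, $S$ a finite set of places of $k$, and $X$ a
projective variety of dimension $n$ over $k$ with a big line bundle $L$. Let
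$Y$ be a closed subscheme of $X$, neither empty nor all of $X$, with ideal
sheaf $I_Y$. The Weil function $\lambda_{Y,v}(x)$ is large when the equations
of $Y$ are $v$-adically small at $x$, and we put
$m_S(Y,x)=\sum_{v\in S}\lambda_{Y,v}(x)$. The average order to which sections
of powers of $L$ vanish on $Y$ is measured by
\[
\beta(L,Y)=\liminf_{N\to\infty}
\frac{\sum_{m\geq1}h^0(X,L^N\otimes I_Y^m)}{N\,h^0(X,L^N)}.
\]
Schmidt's Subspace Theorem bounds $\beta(L,Y)m_S(Y,x)$ by little more than the
height $h_L(x)$. Given several subschemes $Y_1,\ldots,Y_q$, one would like the
same bound for the sum:
\begin{equation}\label{eq:RV}
\sum_{i=1}^q\beta(L,Y_i)\,m_S(Y_i,x)\leq(1+\eps)h_L(x)+O(1).
\end{equation}
We say that such an inequality \emph{holds} if, for every $\eps>0$, it is
satisfied by all $x\in X(k)$ outside a proper Zariski-closed subset. Some
restriction on the $Y_i$ is needed.

\begin{ex}\label{ex:lines}
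Take $k=\QQ$, $S=\{\infty\}$, $X=\PP^2$ and $L=\cO(1)$. Let $Y_1,\ldots,Y_4$
be lines through $(1:0:0)$, so that $\beta(L,Y_i)=1/3$. Fix integers $a,b$ and
let $j\to\infty$. At the points $(j:a:b)$ the left side of (\ref{eq:RV}) is at
least $\frac43h_L-O(1)$. The lines carrying these points have dense union, so
(\ref{eq:RV}) fails.
\end{ex}

Here too many subschemes pass through one point. To exclude this, say that
$Y_1,\ldots,Y_q$ are in \emph{general position} if
\[
\sum_{i:\,x\in Y_i}\Ht(I_{Y_i,x})\leq\dim\cO_{X,x}
\]
for every point $x\in X$, closed or not. For equidimensional $Y_i$, this says
that the codimension of each nonempty intersection is at least the sum of the
codimensions. The model case is linear.

\begin{ex}\label{ex:linear}
Divide the coordinates of $\PP^n$ into $q\geq2$ blocks of sizes
$r_1,\ldots,r_q$, and let $Y_i$ be defined by the $i$th block. Counting
monomials gives $\beta(\cO(1),Y_i)=r_i/(n+1)$. The function
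$r_i\lambda_{Y_i,v}$ is at most the sum of the Weil functions of the
hyperplanes in that block, so (\ref{eq:RV}) holds, even with $\eps=0$. If each
block is one coordinate and $S$ contains the archimedean places, points with
$S$-unit coordinates give equality.
\end{ex}

\begin{question}\label{q:main}
Does (\ref{eq:RV}) hold for closed subschemes in general position? Does it at
least hold for Cartier divisors in general position on an arbitrary projective
variety?
\end{question}

We show that the first answer is no and the second is yes. See
Proposition~\ref{prop:counter} and Corollary~\ref{cor:lci}.

Building on work of Autissier~\cite{Aut}, Ru and Vojta~\cite{RV} proved
(\ref{eq:RV}) for Cartier divisors whose local equations form regular
sequences. Ru and Wang~\cite{RW} and Vojta~\cite{Voj} extended this to closed
subschemes. Vojta's form is the most general.

\begin{thm}\label{thm:known}
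Suppose that at each point lying on two or more of the $Y_i$ there is a regular
sequence, divided into one block for each $Y_i$ through the point, such that
$I_{Y_i}$ is generated by monomials in its block. Then (\ref{eq:RV}) holds.
\end{thm}

For divisors on a Cohen--Macaulay variety this hypothesis is the same as
general position. On other varieties it is stronger, and in higher codimension
it restricts the singularities of the $Y_i$ even on $\PP^n$. By contrast, the
inequalities of Evertse and Ferretti~\cite{EF} and of Heier and
Levin~\cite{HL} need only conditions on dimensions, but they use degrees or
Seshadri constants in place of $\beta$. The same is true of the recent work of
Ru and Z.~Wang~\cite{RZ} on hypersurfaces in subgeneral position. Huang, Levin
and Xiao~\cite{HLX} point out this trade-off. On surfaces they combine the two
kinds of inequality under a regular sequence hypothesis, and Wang and
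Xiao~\cite{WX} extend their result to higher dimensions when the smallest
subscheme is a point. To our knowledge both parts of Question~\ref{q:main} have
been open, although we have not seen either recorded as a formal conjecture.

Our hypothesis replaces height by analytic spread. Write $\ell_x(Y)$ for the
analytic spread of $I_{Y,x}$ if $x\in Y$, and put $\ell_x(Y)=0$ otherwise. We
say that $Y_1,\ldots,Y_q$ are in \emph{analytic general position} if
\begin{equation}\label{eq:agp}
\sum_{i=1}^q\ell_x(Y_i)\leq\dim\cO_{X,x}\qquad\text{for every point }x\in X.
\end{equation}
This is again a condition on dimensions, since $\ell_x(Y)-1$ is the dimension
of the fiber over $x\in Y$ of the blowup of $Y$.

Over $\CC$, the counterpart of (\ref{eq:RV}) concerns holomorphic maps
$f:\CC\to X$ with Zariski-dense image. The proximity function becomes
$\int_0^{2\pi}\lambda_Y(f(re^{i\theta}))\,d\theta/2\pi$, the height becomes the
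characteristic function $T_{f,L}(r)$, and the inequality is asserted for $r$
outside a set of finite measure. We call this the \emph{analytic form} of the
inequality.

\bigskip
\noindent\textbf{Theorem~\ref{thm:main}}
\textit{Let $X$ be a projective variety, $L$ a big line bundle, and
$Y_1,\ldots,Y_q$ closed subschemes in analytic general position. Then
(\ref{eq:RV}) holds, as does its analytic form.}

\bigskip
For projective varieties this contains Theorem~\ref{thm:known}. It also covers
local complete intersections in general position on any $X$, and general
translates of completely arbitrary subschemes of $\PP^n$. The same argument
gives the inequality of Huang, Levin and Xiao for chains of any length in any
dimension (Theorem~\ref{thm:chain}).

When (\ref{eq:agp}) fails there is a substitute. Let $\Delta$ be the diagonal
of $X\times X$. For a subvariety $Y$, put
\[
d_{Y,v}(x)=\sup_{y\in Y(\bar k_v)}\lambda_{\Delta,v}(x,y).
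\]
Up to a bounded function, this is minus the logarithm of the $v$-adic distance
from $x$ to $Y$. Define $\sigma(L,Y)$ as we defined $\beta(L,Y)$, but with the
symbolic powers $I_Y^{(m)}$ in place of the ordinary ones. Thus
$\sigma(L,Y)\geq\beta(L,Y)$.

\bigskip
\noindent\textbf{Theorem~\ref{thm:dist}}
\textit{Let $X$ be a nonsingular projective variety, $L$ a big line bundle, and
$Y_1,\ldots,Y_q$ subvarieties in general position, with arbitrary
singularities. Then}
\[
\sum_{i=1}^q\sigma(L,Y_i)\sum_{v\in S}d_{Y_i,v}(x)\leq(1+\eps)h_L(x)+O(1)
\]
\textit{holds, as does its analytic form.}

\bigskip
The overall plan of the proofs is that of Autissier and Ru--Vojta. One compares
two filtrations at a time to show that an average order of vanishing is
concave, and then one applies the Subspace Theorem. Their use of regular
sequences is confined to an identity among monomial ideals. The new ingredient
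is Lemma~\ref{lem:key}, which gives what is needed of that identity up to
integral closure. Its proof refines the dimension count behind McAdam's
theorem~\cite{McA} on asymptotic primes and analytic spread.
Theorem~\ref{thm:dist} follows by reduction to the diagonal on
$X\times Y_1\times\cdots\times Y_q$. This product need not be Cohen--Macaulay,
so the extra generality is used even when $X=\PP^n$.

We end with two comments on the hypotheses. First, (\ref{eq:agp}) has no slack.
In the counterexample of Proposition~\ref{prop:counter} it fails at only one
point, and there by only one. Second, $X$ must be nonsingular in
Theorem~\ref{thm:dist}. On the quadric cone $x_1x_3=x_2^2$ in $\PP^3_{\QQ}$,
two rulings are in general position, and counting monomials gives
$\sigma(\cO(1),Y)=2/3$ for each. The points $(j:a^2:ab:b^2)$ then violate the
inequality as in Example~\ref{ex:lines}.

\section{The Main Results}

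From now on $k$ is a number field or $\CC$, and $v$ is a place of $k$ (the
usual absolute value if $k=\CC$). Varieties are geometrically integral. Weil
functions are regarded as functions on $\bar k_v$-points, and we drop $v$ from
the notation when it is fixed. We write $\lambda_s$ for a Weil function of the
divisor of a nonzero section $s$ of a line bundle.

A \emph{valuation on} a variety $W$ is a discrete valuation $w$ of $k(W)/k$
that has a center on $W$. The values $w(s)$ and $w(J)$ on sections and on ideal
sheaves are computed at the center. The \emph{Rees valuations} of a nonzero
ideal sheaf $J$ are the orders along the components of the divisor $E$ that $J$
defines on its normalized blowup $\pi:W'\to W$.

We rely on five standard facts.

\begin{enumerate}
\item For $x\in Y$, the fiber over $x$ of the blowup of $Y$ has dimension
$\ell_x(Y)-1$. The number $\ell_x(Y)$ is at least $\Ht(I_{Y,x})$. It is at most
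the dimension of the local ring and at most the number of generators of
$I_{Y,x}$.

\item On a projective variety, Weil functions of closed subschemes are bounded
below and are compatible with pullback. Up to bounded functions, they decrease
as the ideal grows, and $\lambda_{IJ}=\lambda_I+\lambda_J$ and
$\lambda_{I+J}=\min\{\lambda_I,\lambda_J\}$.

\item Let $c\geq0$, and suppose that $w(s)\geq c\,w(J)$ for every Rees
valuation $w$ of $J$. Then the same is true for every valuation on $W$. If $W$
is projective, then $\lambda_s\geq c\lambda_J-O(1)$.

\item Two filtrations of a finite-dimensional vector space have a common
adapted basis, that is, a basis containing a basis of every step of each.

\item Let $H$ be a line bundle on $X$ with $d=h^0(X,H)>0$, and let $\cB$ range
over finitely many bases of $H^0(X,H)$. Then
\[
\sum_{v\in S}\max_{\cB}\sum_{s\in\cB}\lambda_{s,v}(x)\leq(d+\eps)h_H(x)+O(1)
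\]
holds, as does its analytic form.
\end{enumerate}

For Fact 1 see~\cite{HS}, Chapters 5 and 8, and for Fact 2 see~\cite{Sil}. In
Fact 3 there are only finitely many Rees valuations, so we may increase $c$ to
a rational number $a/b$. The Cartier divisor $b\,\pi^*\mathrm{div}(s)-aE$ is
then effective because $W'$ is normal, and both assertions follow. Fact 4 is
Lemma 3.2 of Corvaja and Zannier~\cite{CZ}. Fact 5 consists of the theorems of
Schmidt and Cartan, in the form given in~\cite{RV}, Section 2.

Given nonzero ideal sheaves $I_1,\ldots,I_q$ on $W$, a valuation $w$ on $W$ and
a nonzero $t\in\NN^q$, put
\[
w[t]=\min\{w(I_i)/t_i: t_i>0\}.
\]
This is the largest number $c$ such that $w(I_i)\geq ct_i$ for all $i$. The
next lemma is the only place where (\ref{eq:agp}) is used.

\begin{lem}\label{lem:key}
Let $W$ be a variety, not necessarily projective. Let $I_1,\ldots,I_q$ be
nonzero ideal sheaves whose subschemes $\Gamma_1,\ldots,\Gamma_q$, possibly
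empty, are in analytic general position. Let $s$ be a nonzero section of a line
bundle, let $t,u\in\NN^q$ be nonzero, and let $a,b\geq0$. If
\[
w(s)\geq a\,w[t]\quad\text{and}\quad w(s)\geq b\,w[u]
\]
for all valuations $w$ on $W$, then $w(s)\geq(a+b)\,w[t+u]$ for all of them.
\end{lem}

\begin{proof}
Approximating from below, we may assume that $a$ and $b$ are rational. Consider
the rational polyhedron
\[
P=\{\alpha\in\RR^q:\ \alpha_1,\ldots,\alpha_q\geq0,\ \ t\cdot\alpha\geq a,\ \
u\cdot\alpha\geq b\}.
\]
It is the sum of the convex hull of its vertices and the positive orthant.
Choose an integer $r>0$ such that $rP$ has integral vertices, and put
\[
J=\sum_{\alpha}I_1^{\alpha_1}\cdots I_q^{\alpha_q},
\]
where $\alpha$ runs over the vertices of $rP$. For a valuation $w$, write
$\tau=(w(I_1),\ldots,w(I_q))$. Since $\tau\geq w[t+u]\,(t+u)$ in each
coordinate,
\[
w(J)=\min_{\alpha\in rP}\tau\cdot\alpha\geq r(a+b)\,w[t+u].
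\]
By Fact 3, it therefore suffices to show that $r\,w(s)\geq w(J)$ when $w$ is a
Rees valuation of $J$.

Fix such a $w$, with center $x\in W$ and residue field $\kappa(w)$. As
$w(J)>0$, the set
\[
B=\{i:\tau_i>0\}=\{i:x\in\Gamma_i\}
\]
is not empty. Let $\Phi$ be the face of $rP$ on which $\tau\cdot\alpha$ is
least. We claim that $\Phi$ is a facet.

Since $w$ is the order along a prime divisor on a birational model of $W$, the
transcendence degree of $\kappa(w)$ over $\kappa(x)$ is $\dim\cO_{W,x}-1$. We
bound this degree in a second way. Choose $g_i\in I_{i,x}$ with
$w(g_i)=\tau_i$, and choose a vertex $\alpha^0$ of $\Phi$. In multi-index
notation, $g^{\alpha^0}$ is an element of $J_x$ of least value. Normalization
is finite, so $\kappa(w)$ is algebraic over the residue field of the center of
$w$ on the blowup of $J$. That field is generated over $\kappa(x)$ by the
residues of $h/g^{\alpha^0}$, where $h$ runs over generators of $J_x$.

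We may take each $h$ to be a product having $\alpha_i$ factors $h_{ij}$ from
$I_{i,x}$ for each $i$, where $\alpha$ is a vertex of $rP$. Then
\[
h/g^{\alpha^0}=g^{\alpha-\alpha^0}\prod_{i,j}(h_{ij}/g_i).
\]
All factors on the right have nonnegative value, and the residue is zero unless
$\alpha\in\Phi$. Hence $\kappa(w)$ is algebraic over the field generated over
$\kappa(x)$ by residues of the following two kinds.

The first kind consists of the residues of the elements of $g_i^{-1}I_{i,x}$.
For $i\notin B$ the element $g_i$ is a unit at $x$, and these residues lie in
$\kappa(x)$. For $i\in B$ they generate the residue field of a point in the
fiber over $x$ of the blowup of $I_i$. By Fact 1, they contribute at most
$\ell_x(\Gamma_i)-1$ to the transcendence degree.

The second kind consists of the residues of $g^{\alpha-\alpha^0}$, for vertices
$\alpha$ of $\Phi$. Let $\rho$ be the rank of the subgroup of $\ZZ^B$ generated
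by the projections of these vectors $\alpha-\alpha^0$. The $g_i$ with
$i\notin B$ are units at $x$, so these residues contribute at most $\rho$.

Combining the two counts with (\ref{eq:agp}), we obtain
\[
\dim\cO_{W,x}-1\leq\sum_{i\in B}(\ell_x(\Gamma_i)-1)+\rho
\leq\dim\cO_{W,x}-|B|+\rho .
\]
Thus $\rho\geq|B|-1$. The face $\Phi$ is stable under increasing any coordinate
outside $B$, so
\[
\dim\Phi\geq\rho+q-|B|\geq q-1 .
\]
Since $\tau\neq0$ and $P$ has dimension $q$, the claim follows.

A facet of $rP$ is cut out by one of the defining inequalities, and $\tau$ is a
positive multiple of the corresponding normal vector. The inequality cannot be
$\alpha_i\geq0$, because then $w(J)=0$. By symmetry, we may suppose that it is
$t\cdot\alpha\geq ra$ and that $\tau=ct$. Then $w[t]=c$ and $w(J)=rac$, so the
hypothesis gives $r\,w(s)\geq w(J)$.
\end{proof}

Fix a projective variety $X$ and a big line bundle $L$. For a basis $\cB$ of
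$H^0(X,L^N)$, put
\[
\lambda_{\cB}=\frac{1}{N\,|\cB|}\sum_{s\in\cB}\lambda_s .
\]
Let $g$ be a real function on the $\bar k_v$-points of a dense open subset of
$X$. We call $g$ \emph{controlled} if there is a nonzero section $s_0$ of a
positive power of $L$ with the following property. For every $\delta>0$ and all
sufficiently large $N$, there are finitely many bases $\cB$ of $H^0(X,L^N)$
such that
\[
g\leq\max_{\cB}\lambda_{\cB}+\delta\lambda_{s_0}+O(1)
\]
on a dense open subset. This is a variant of the condition in the definition of
the birational Nevanlinna constant~\cite{RV}. A function that is at most a
controlled function plus a constant is controlled. So is the maximum of
finitely many controlled functions.

\begin{lem}\label{lem:control}
If $k$ is a number field and $g_v$ is controlled for each $v\in S$, then
\[
\sum_{v\in S}g_v(x)\leq(1+\eps)h_L(x)+O(1)
\]
holds. If $k=\CC$ and $g$ is controlled and Borel measurable, then the analytic
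form holds for $g$.
\end{lem}

\begin{proof}
Use one $\delta$ and one $N$ for all $v\in S$, and apply Fact 5 to $H=L^N$ and
all the bases that occur. This bounds the sum of the terms
$\max_{\cB}\lambda_{\cB}$ by $(1+\eps/2)h_L+O(1)$. If $s_0$ is a section of
$L^c$, then $\lambda_{s_0,v}(x)\leq c\,h_L(x)+O(1)$ off the divisor of $s_0$.
The integers $c$ do not depend on $\delta$, so for small $\delta$ the remaining
terms contribute at most $(\eps/2)h_L+O(1)$. In the analytic case, the First
Main Theorem gives the corresponding bound for $\lambda_{s_0}$.
\end{proof}

Call closed subschemes $\Gamma_1\supseteq\cdots\supseteq\Gamma_q$ of a variety
$W$ a \emph{parameter chain} if $W$ is covered by open sets $U$ of the
following kind. There are nonzero functions $f_1,\ldots,f_q$ on $U$, possibly
units, whose divisors are in general position and such that $\Gamma_i\cap U$ is
defined by $f_1,\ldots,f_i$ for each $i$. The regular chains of~\cite{HLX}, in
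which the $f_i$ come from a regular sequence, are parameter chains.

Our three theorems are cases of one statement.

\begin{prop}\label{prop:control}
Let $p:W\to X$ be a surjective morphism of projective varieties. Let
$\Gamma_1,\ldots,\Gamma_q$ be nonempty closed subschemes of $W$ with
$p(\Gamma_i)\neq X$, with ideal sheaves $I_i$ and Weil functions $\lambda_i$.
Put
\[
b_i=\liminf_{N\to\infty}\frac{\sum_{m\geq1}
\dim\{s\in H^0(X,L^N):p^*s\in H^0(W,p^*L^N\otimes I_i^m)\}}{N\,h^0(X,L^N)}.
\]
Assume that we are in one of the following cases.
\begin{enumerate}
\item[(a)] The $\Gamma_i$ are in analytic general position, and
$\mu_i=\lambda_i$.
\item[(b)] The $\Gamma_i$ form a parameter chain, and
$\mu_i=\lambda_i-\lambda_{i+1}$, where $\lambda_{q+1}=0$.
\end{enumerate}
Then the function $g(x)=\sup_{p(z)=x}\sum_ib_i\mu_i(z)$ is controlled.
\end{prop}

\begin{proof}
The $b_i$ are finite, because a nonzero section of $p^*L^N$ has order $O(N)$
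along a fixed Rees valuation of $I_i$. After changing the Weil functions by
bounded amounts, we may assume that $\mu_i\geq0$ for all $i$.

Let $e_1,\ldots,e_q$ be the standard basis of $\ZZ^q$. Put $\gamma_i=e_i$ in
case (a), and $\gamma_i=e_1+\cdots+e_i$ in case (b). In both cases
\begin{equation}\label{eq:gamma}
w[\gamma_i]=w(I_i)\qquad\text{and}\qquad
(\lambda_1,\ldots,\lambda_q)=\sum_i\mu_i\gamma_i .
\end{equation}
Let $T$ be the set of nonzero $\NN$-linear combinations of the $\gamma_i$.

Step 1. The implication in Lemma~\ref{lem:key} is valid on $W$ for all
$t,u\in T$. In case (a) this is the lemma itself. In case (b), a given
valuation has its center in one of the open sets $U$, so it is enough to work
on $U$. There $w(I_i)=\min_{j\leq i}w(f_j)$. The coordinates of $t\in T$ are
nonincreasing, so $w[t]$ is the same whether we compute it from the $I_i$ or
from the principal ideals $(f_i)$. Divisors in general position are in analytic
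general position, and we apply the lemma to the ideals $(f_i)$.

Step 2. We average over bases. Fix $\delta>0$, let $N$ be large, and put
$V=H^0(X,L^N)$. For $t\in T$ and $0\neq s\in V$, let $\nu_t(s)\in[0,\infty]$ be
the supremum of the numbers $a$ such that $w(p^*s)\geq a\,w[t]$ for all
valuations $w$ on $W$. The sets $\{\nu_t\geq a\}\cup\{0\}$ are subspaces, and
they form a filtration of $V$. Let $F(t)$ be the largest possible average of
$\nu_t$ over a basis of $V$. It is attained by every basis adapted to this
filtration.

By Step 1 we have $\nu_{t+u}\geq\nu_t+\nu_u$. Averaging over a basis adapted to
both $\nu_t$ and $\nu_u$, which exists by Fact 4, gives
\[
F(t+u)\geq F(t)+F(u).
\]
If $p^*s$ is a section of $p^*L^N\otimes I_i^m$, then
$\nu_{\gamma_i}(s)\geq m$ by (\ref{eq:gamma}). Hence
$F(\gamma_i)\geq N(b_i-\delta)$ once $N$ is large. It follows that
\begin{equation}\label{eq:F}
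F(t)\geq N\sum_ic_i(b_i-\delta)\qquad\text{for }t=\sum_ic_i\gamma_i\in T.
\end{equation}

Step 3. We pass to Weil functions. For $t\in T$, use (\ref{eq:F}) to choose a
basis $\cB_t$ and real numbers $0\leq a_s\leq\nu_t(s)$, for $s\in\cB_t$, whose
average $A_t$ is at least the right side of (\ref{eq:F}). Let $R$ be a positive
common multiple of the nonzero $t_j$. The ideal $J=\sum_{t_j>0}I_j^{R/t_j}$
satisfies $w(J)=R\,w[t]$. Applying Facts 2 and 3 to $J$ and each $p^*s$, we get
\begin{equation}\label{eq:weil}
\lambda_{\cB_t}(p(z))\geq\frac{A_t}{N}\,\min_{t_j>0}\frac{\lambda_j(z)}{t_j}-O(1)
\end{equation}
for $z\in W(\bar k_v)$.

Step 4. We show that finitely many $t$ suffice. Since $L$ is big, some positive
power of $L$ has a nonzero section $s_0$ that vanishes on the scheme-theoretic
image of every $\Gamma_i$. This section does not depend on $\delta$, and
$\lambda_i\leq\lambda_{s_0}\circ p+O(1)$ for all $i$.

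Fix an integer $M\geq1/\delta$. Let $z$ be a point with $s_0(p(z))\neq0$, and
put $\Lambda=\max_i\mu_i(z)$. If $\Lambda=0$, then $\sum_ib_i\mu_i(z)=0$, and
the bound we need at $z$ holds because Weil functions are bounded below.
Otherwise put
\[
c_i=\lfloor M\mu_i(z)/\Lambda\rfloor,\qquad t=\sum_ic_i\gamma_i .
\]
The $c_i$ lie between $0$ and $M$ and are not all zero, so $t$ belongs to a
finite subset of $T$ that does not depend on $z$. By (\ref{eq:gamma}) we have
$\lambda_j(z)\geq t_j\Lambda/M$ for all $j$. Now (\ref{eq:weil}) gives
\begin{align*}
\lambda_{\cB_t}(p(z))
&\geq\sum_i(b_i-\delta)\frac{c_i\Lambda}{M}-O(1)\\
&\geq\sum_ib_i\mu_i(z)-\delta\Bigl(q+\sum_ib_i\Bigr)\Lambda-O(1).
\end{align*}
Finally, $\Lambda\leq\lambda_{s_0}(p(z))+O(1)$, and none of the implied
constants depends on $z$. Take the supremum over the fiber of $p$. As $\delta$
is arbitrary, $g$ is controlled.
\end{proof}

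\begin{thm}\label{thm:main}
Let $X$ be a projective variety, $L$ a big line bundle, and $Y_1,\ldots,Y_q$
closed subschemes in analytic general position. Then (\ref{eq:RV}) holds, as
does its analytic form.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:control}(a) with $W=X$ and $\Gamma_i=Y_i$, so that
$b_i=\beta(L,Y_i)$. Then apply Lemma~\ref{lem:control}.
\end{proof}

The proof allows a different family of subschemes at each place. It also allows
a maximum over finitely many families at each place.

Theorem~\ref{thm:known} is a special case. At a point lying on only one $Y_i$,
condition (\ref{eq:agp}) follows from Fact 1. At a point lying on several, an
ideal generated by monomials in a block of $r$ elements is extended from a
polynomial ring in $r$ variables, so its analytic spread is at most $r$. The
whole regular sequence has length at most $\dim\cO_{X,x}$, which gives
(\ref{eq:agp}).

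We can now answer the second part of Question~\ref{q:main}.

\begin{cor}\label{cor:lci}
Let $Y_1,\ldots,Y_q$ be closed subschemes in general position on a projective
variety $X$. Suppose that $I_{Y_i,x}$ is generated by $\Ht(I_{Y_i,x})$ elements
whenever $x\in Y_i$. Then (\ref{eq:RV}) and its analytic form hold. In
particular, they hold for effective Cartier divisors in general position.
\end{cor}

\begin{proof}
By Fact 1 we have $\ell_x(Y_i)=\Ht(I_{Y_i,x})$ for $x\in Y_i$, so general
position implies (\ref{eq:agp}).
\end{proof}

Next we treat nested subschemes. For regular chains on a surface, the following
is the main theorem of~\cite{HLX}.

\begin{thm}\label{thm:chain}
Let $X$ be a projective variety and $L$ a big line bundle. For each $v\in S$,
let $Y_{1,v}\supseteq\cdots\supseteq Y_{q_v,v}$ be a parameter chain of
nonempty subschemes of $X$, and put $\beta(L,Y_{0,v})=0$. Then
\[
\sum_{v\in S}\sum_{i=1}^{q_v}
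\bigl(\beta(L,Y_{i,v})-\beta(L,Y_{i-1,v})\bigr)\lambda_{Y_{i,v},v}(x)
\leq(1+\eps)h_L(x)+O(1)
\]
holds, as does its analytic form.
\end{thm}

\begin{proof}
Summation by parts turns the inner sum into the function $g$ of
Proposition~\ref{prop:control}(b), with $W=X$. Apply Lemma~\ref{lem:control}.
\end{proof}

The last theorem uses the freedom to choose $W$.

\begin{thm}\label{thm:dist}
Let $X$ be a nonsingular projective variety, $L$ a big line bundle, and
$Y_1,\ldots,Y_q$ subvarieties in general position, with arbitrary
singularities. Then
\[
\sum_{i=1}^q\sigma(L,Y_i)\sum_{v\in S}d_{Y_i,v}(x)\leq(1+\eps)h_L(x)+O(1)
\]
holds, as does its analytic form.
\end{thm}

\begin{proof}
Let $W=X\times Y_1\times\cdots\times Y_q$, with points
$z=(x,y_1,\ldots,y_q)$, and let $p$ be the first projection. Let $\Gamma_i$ be
the inverse image of $\Delta$ under $z\mapsto(x,y_i)$. Then $p(\Gamma_i)=Y_i$
and $\lambda_{\Gamma_i}(z)=\lambda_\Delta(x,y_i)+O(1)$.

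We first check that the $\Gamma_i$ are in analytic general position. Since $X$
is nonsingular, each $\Gamma_i$ is locally defined by $n$ equations, so
$\ell_z(\Gamma_i)\leq n$. Given a point $z$ of the scheme $W$, put
$B=\{i:z\in\Gamma_i\}$. We may assume that $B$ is not empty. The intersection
$\bigcap_{i\in B}\Gamma_i$ is isomorphic to the product of
$\bigcap_{i\in B}Y_i$ and the $Y_i$ with $i\notin B$. Write $r_i$ for the
codimension of $Y_i$. By general position, this intersection has codimension in
$W$ at least
\[
n+\sum_{i\in B}(n-r_i)-\Bigl(n-\sum_{i\in B}r_i\Bigr)=n|B|.
\]
Hence $\dim\cO_{W,z}\geq n|B|\geq\sum_i\ell_z(\Gamma_i)$.

Next, suppose that a section $s$ of a line bundle on $X$ vanishes to order $m$
at the generic point of $Y_i$. We claim that $p^*s$ lies in $I_{\Gamma_i}^m$.
Choose a trivialization and \'etale coordinates on $X$ near a point of $Y_i$.
Modulo $I_{\Gamma_i}^m$, the function $s(x)$ is equal to its Taylor polynomial
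of degree $m-1$ about $y_i$. The coefficients of this polynomial are multiples
of derivatives of $s$ of order less than $m$, restricted to $Y_i$. They vanish
at the generic point of $Y_i$, and hence on all of $Y_i$. This proves the
claim, and it follows that $b_i\geq\sigma(L,Y_i)$.

The points $y_i$ vary independently in a fiber of $p$, and $\lambda_\Delta$ is
bounded below. The function $g$ of Proposition~\ref{prop:control}(a) therefore
satisfies
\[
g\geq\sum_i\sigma(L,Y_i)\,d_{Y_i}-O(1).
\]
So the sum on the right is controlled. Over $\CC$ it is continuous off the
$Y_i$, and Lemma~\ref{lem:control} applies in both settings.
\end{proof}

\section{Special Cases}

We begin with the negative answer to the first part of Question~\ref{q:main}.
Two of the three subvarieties involved are linear.

\begin{prop}\label{prop:counter}
In $\PP^4_{\QQ}$, let $Y_1$ be the cone over the twisted cubic that is defined
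by the $2\times2$ minors of
\[
\begin{pmatrix}x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}.
\]
Let $Y_2$ be the plane $x_1=x_4=0$, and let $Y_3$ be the hyperplane $x_0=0$.
These subvarieties are in general position, but for $L=\cO(1)$ and
$S=\{\infty,2\}$, inequality (\ref{eq:RV}) fails for every $\eps<1/20$.
\end{prop}

\begin{proof}
The surfaces $Y_1$ and $Y_2$ meet only at the vertex $o=(1:0:0:0:0)$. The
hyperplane $Y_3$ misses $o$ and meets each surface in a curve. This gives
general position. As in Example~\ref{ex:linear}, $\beta(L,Y_2)=2/5$ and
$\beta(L,Y_3)=1/5$.

Let $I\subset\QQ[x_0,\ldots,x_4]$ be the ideal generated by the three minors.
With suitable signs, the Rees algebra of $I$ is a quotient of
\[
A=\QQ[x_0,\ldots,x_4,T_1,T_2,T_3]/
(x_1T_1+x_2T_2+x_3T_3,\ x_2T_1+x_3T_2+x_4T_3).
\]
Over $T\neq0$ the spectrum of $A$ is a vector bundle of rank $3$, and over
$T=0$ it has dimension $5$. Thus $A$ is a complete intersection of dimension
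$6$. Being unmixed, it is irreducible and reduced. The Rees algebra also has
dimension $6$, so it equals $A$. Giving each $T_j$ degree $2$, we find
\[
\sum_{N\geq0}\sum_{m\geq0}\dim(I^m)_N\,\xi^N
=\frac{(1-\xi^3)^2}{(1-\xi)^5(1-\xi^2)^3}.
\]
The pole at $\xi=1$ has leading term $\frac98(1-\xi)^{-6}$, and the only other
pole has order $3$. The coefficient of $\xi^N$ is therefore asymptotic to
$\frac98N^5/5!$. The terms with $m=0$ are of lower order, and
$h^0(L^N)\sim N^4/4!$. Hence $\beta(L,Y_1)\geq9/40$.

Fix integers $a,b,c,d$ such that $a$ is odd and $(a:b:c:d)$ is not on the
twisted cubic. At $x=(2^j:a:b:c:d)$, as $j\to\infty$, we have up to bounded
terms
\[
h_L(x)=\lambda_{Y_2,\infty}(x)=\lambda_{Y_3,2}(x)=j\log2,\qquad
\lambda_{Y_1,\infty}(x)=2j\log2 .
\]
So the left side of (\ref{eq:RV}) is at least
\[
\Bigl(2\cdot\frac9{40}+\frac25+\frac15\Bigr)h_L(x)-O(1)
=\frac{21}{20}h_L(x)-O(1).
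\]
If $\eps<1/20$, an exceptional set must contain infinitely many of these
points, and hence the line through $o$ and $(0:a:b:c:d)$. The union of these
lines is dense.
\end{proof}

The presentation of $A$ shows that $\ell_o(Y_1)=3$, so the left side of
(\ref{eq:agp}) at $o$ is $5$. Away from $o$ the three subvarieties are
nonsingular, and (\ref{eq:agp}) holds there.

Such examples depend on the special position of a singular point. They
disappear when the subschemes are moved.

\begin{prop}
Let $Y_1,\ldots,Y_q$ be any nonempty proper closed subschemes of $\PP^n$. For
all $(\phi_1,\ldots,\phi_q)$ in a dense open subset of $\mathrm{PGL}_{n+1}^q$,
the translates $\phi_iY_i$ satisfy (\ref{eq:RV}) and its analytic form.
\end{prop}

\begin{proof}
The set $Y_i^{[j]}=\{x:\ell_x(Y_i)\geq j\}$ is closed, by upper semicontinuity
of the fiber dimension of the blowup. Fact 1, applied at its generic points,
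shows that it has codimension at least $j$. By Kleiman's theorem~\cite{Kle},
for general $\phi_i$ each of the finitely many intersections
$\bigcap_i\phi_iY_i^{[j_i]}$ is empty or has codimension at least $\sum_ij_i$.
Given $x$, take $j_i=\ell_x(\phi_iY_i)$. This gives (\ref{eq:agp}), so
Theorem~\ref{thm:main} applies.
\end{proof}

Autissier~\cite{Aut} proved the next statement for divisors whose local
equations form regular sequences. We keep his choice of weights. The hypothesis
is now purely set-theoretic.

\begin{prop}
Let $X$ be a projective variety of dimension $n\geq2$. Let $D_1,\ldots,D_q$ be
ample effective Cartier divisors such that $q\geq2n$ and no point lies on $n+1$
of them. If $k$ is a number field, then no set of $S$-integral points of
$X\smallsetminus\bigcup_iD_i$ is Zariski dense. If $k=\CC$, then no entire
curve in $X\smallsetminus\bigcup_iD_i$ is Zariski dense.
\end{prop}

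\begin{proof}
If $j\leq n$ of the divisors met in dimension greater than $n-j$, then by
ampleness their intersection would meet any $n+1-j$ of the others. So the $D_i$
are in general position.

For an ample $\RR$-divisor $A$, put
\[
G_i(A)=\frac1{A^n}\int_0^\infty\vol(A-tD_i)\,dt .
\]
This function is continuous and homogeneous of degree one. Choose real numbers
$a_i>0$ that maximize $\prod_ia_i$ subject to $A^n=1$, where
$A=\sum_ia_iD_i$. Lagrange multipliers give $a_i\,A^{n-1}\cdot D_i=1/q$. Siu's
inequality (\cite{Laz}, Theorem 2.2.15) then gives
\[
\vol(A-tD_i)\geq1-\frac{nt}{qa_i}.
\]
For small $t>0$ this is strict, because the volume is then $(A-tD_i)^n$ and
$A^{n-2}\cdot D_i^2>0$. Hence $G_i(A)>qa_i/2n\geq a_i$.

After perturbing and rescaling, we may assume that the $a_i$ are positive
integers and that $G_i(A)\geq(1+\eta)a_i$ for some $\eta>0$. For $L=\cO(A)$,
Fatou's lemma gives $\beta(L,D_i)\geq G_i(A)$. On a set of integral points we
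have $\sum_ia_im_S(D_i,x)=h_L(x)+O(1)$. Corollary~\ref{cor:lci} with
$\eps=\eta/2$ now bounds $h_L$ on this set outside a proper closed subset, and
Northcott's theorem finishes the proof. For a Zariski-dense entire curve, the
same argument bounds $T_{f,L}(r)$, which is impossible.
\end{proof}

Finally, we record what the proof of Theorem~\ref{thm:dist} says about a single
section.

\begin{prop}
Let $X$ be a nonsingular complex projective variety with a Riemannian distance,
and let $Y_1,\ldots,Y_q$ be subvarieties in general position. Let $s$ be a
nonzero section of a Hermitian line bundle that vanishes to order $m_i$ along
$Y_i$. Then there is a constant $C$ such that
\[
|s(x)|\leq C\prod_{i=1}^q\dist(x,Y_i)^{m_i}\qquad\text{for all }x\in X.
\]
\end{prop}

\begin{proof}
Take $W$ and $\Gamma_i$ as in the proof of Theorem~\ref{thm:dist}. We saw there
that $p^*s$ lies in $I_{\Gamma_i}^{m_i}$. Repeated use of Lemma~\ref{lem:key}
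gives
\[
w(p^*s)\geq\Bigl(\sum_im_it_i\Bigr)w[t]
\]
for every valuation $w$ on $W$ and every nonzero $t\in\NN^q$. Given $w$, take
$t_i=w(I_{\Gamma_i})$. This shows that
$w(p^*s)\geq w(\prod_iI_{\Gamma_i}^{m_i})$, an inequality that is trivial if
all $t_i$ are zero. By Facts 2 and 3,
\[
\lambda_s(x)\geq\sum_im_i\lambda_\Delta(x,y_i)-O(1).
\]
Now choose each $y_i$ to be a point of $Y_i$ nearest to $x$.
\end{proof}

In particular, $s$ vanishes to order at least $\sum_im_i$ at every common point
of the $Y_i$. This consequence is due to Sather-Wagstaff~\cite{SW}, who proved
it for all regular rings containing a field.

\end{document}
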